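\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\renewcommand{\P}{\mathbf P}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\m}{\boldsymbol{\mu}}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title{Period and index on curves over Henselian fields, by gluing idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

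\begin{abstract}
  We give a short proof of Lieblich's theorem that, away from the
  residue characteristic, the Brauer dimension of an excellent
  Henselian discretely valued field exceeds that of its residue field
  by at most one.  The proof constructs an idempotent in a central
  simple algebra using compactness of the space of valuations,
  Hensel's lemma, and one linear equation in Laurent series.  It needs
  no resolution of singularities, stacks, analytic spaces, or general
  patching theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\alpha$ be a class in the Brauer group of a field.  Its
\emph{period} $\per(\alpha)$ is its order, and its \emph{index}
$\ind(\alpha)$ is the degree of the division algebra representing it.
Lieblich \cite{lieblich} introduced the following way of recording a
bound for the second number in terms of the first.

\begin{defn}
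  Fix positive integers $M$ and $a$.  We say that a field $k$ has
  \emph{$M'$-Brauer dimension at most $a$} if
  $\ind(\alpha)\mid\per(\alpha)^{a-1+\tau}$ whenever $L/k$ is finitely
  generated of transcendence degree $\tau\leq 1$ and $\alpha\in\Br(L)$
  has period prime to $M$.
\end{defn}

Our purpose is to give a simple proof of the main theorem of
\cite{lieblich}, in its full generality.

\begin{theorem}[Theorem \ref{T:main}]
  Let $R$ be an excellent Henselian discrete valuation ring with
  fraction field $K$ and residue field $k$, and let $p$ be the
  characteristic exponent of $k$.  If the $M'$-Brauer dimension of $k$
  is at most $a$, then the $(Mp)'$-Brauer dimension of $K$ is at most
  $a+1$.
\end{theorem}

Iterating the theorem gives the bounds of \cite{lieblich} for curves
over higher local fields.  (The conditional results of that paper over
global fields are a separate matter, which we do not discuss.)

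The bound is easy to check over each completion of the function field
of a curve.  The difficulty lies in the following local-global
principle, which is known, and which we prove from scratch.

\begin{theorem}[Theorem \ref{T:local-global}]
  Let $R$ be complete, let $F/K$ be a function field in one variable,
  and let $\alpha\in\Br(F)$.  If $\ind(\alpha_{F_V})$ divides $r$ for
  the completion $F_V$ at every rank one valuation ring $V\supset R$
  of $F$, then $\ind(\alpha)$ divides $r$.
\end{theorem}

Here is the idea.  Represent $\alpha$ by an algebra $A$ of degree
$d>r$, so that we are looking for an idempotent of rank $r$ in $A$.
Let $t$ be a uniformizer of $R$.  As an approximate solution we use an
element $b\in A$ whose reduced characteristic polynomial satisfies
\[
  \chi_b(T)\equiv T^{d-r}(T-1)^r \pmod t .
\]
This congruence says only that $d$ specific elements of $F$ are
integral.  It is therefore a Zariski open condition, both on
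valuations and on the points of an arbitrarily singular model of $F$,
and it refers neither to an integral structure on $A$ nor to the
ramification of $\alpha$.  By compactness, finitely many elements $b$
suffice.  Hensel's lemma turns them into true idempotents over two
pieces of a model, and matching these two idempotents is a linear
problem.

Section \ref{S:prelim} states the classical results that we quote, and
Section \ref{S:local} proves the bound over Henselian fields.  We solve
the linear problem in Section \ref{S:gluing} and prove the
local-global principle in Section \ref{S:local-global}.  The main
theorem follows in Section \ref{S:curves}.

We end with a comparison with earlier work.  Saltman \cite{saltman}
treated $p$-adic curves by splitting ramification on a regular model.
Lieblich proved the general theorem by splitting the ramification on a
stack over a regular model, constructing a twisted sheaf on the closed
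fiber, and then deforming and algebraizing it.  Harbater, Hartmann and
Krashen gave a second proof \cite[Theorems 5.1 and 5.5]{hhk}.  It
combines field patching \cite{hh}, a factorization theorem for rational
linear algebraic groups, generalized Severi--Brauer varieties, and
local computations after resolution of singularities.  A third proof,
over complete fields, is due to Mandal \cite{mandal}.  She deduces
Theorem \ref{T:local-global} from Mehmeti's patching on Berkovich
curves \cite{mehmeti} (see \cite[Theorem 2.4]{mandal}), and bounds the
local indices using the Merkurjev--Suslin theorem.  Theorem
\ref{T:local-global} also follows from field patching together with
\cite[\S2]{hhkp}, where valuations are compared with sequences of
regular models.  Reddy and Suresh \cite{rs} had earlier proved a
version for discrete valuations under additional hypotheses.

Our division of the problem into a local bound and a principle for
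rank one valuations is that of Mehmeti and Mandal, and we claim no
novelty for either statement.  Proposition \ref{P:gluing} is a form of
Cartan's lemma, used as in the work of Haran and V\"olklein \cite{hv}
and Harbater and Hartmann \cite{hh}; the factorization in its proof is
a linear special case of \cite[Theorem 3.2]{hhk}.  The power series
rings and the use of a finite map to $\P^1$ come from \cite{hh,hhk},
and building a model from a finite cover of the space of valuations is
Zariski's method.  What we add is the use of the congruence above to
pass directly from valuations to Cartan's lemma.  This removes the
regular models needed in the first two proofs, the Berkovich geometry
needed in the third, and the theory of stacks or of patching for
homogeneous spaces on which they rest.

\section*{Notation}

\begin{enumerate}
\item Throughout, $R$ is a discrete valuation ring with uniformizer
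  $t$, fraction field $K$, and residue field $k$ of characteristic
  exponent $p$.  The completions of $R$ and $K$ are $\widehat R$ and
  $\widehat K$.
\item A \emph{function field in one variable} is a finitely generated
  extension of transcendence degree $1$.  It need not be separable.
\item The rational rank of a value group $\Gamma$ is
  $\rr(\Gamma)=\dim_\Q\Gamma\otimes\Q$.
\item Given $n\geq1$ and $j\geq0$, a field $L$ \emph{satisfies
  $P_n(j)$} if every class in $\Br(L)[n]$ has index dividing $n^j$.
\end{enumerate}

\section{Algebraic preliminaries}\label{S:prelim}

\subsection{Classical results}

Apart from basic facts about central simple algebras, Galois
cohomology and projective schemes, we use the following.

\begin{enumerate}
\item[(A)] \emph{Abhyankar's inequality} \cite[\S3.4]{ep}.  For an
  extension $L'/L$ of valued fields with value groups $\Gamma'$,
  $\Gamma$ and residue fields $\kappa'$, $\kappa$, one has
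  \[
    \rr(\Gamma')+\trdeg(\kappa'/\kappa)\leq\rr(\Gamma)+\trdeg(L'/L).
  \]
  The rank of a valuation is at most its rational rank.
\item[(B)] \emph{Existence and compactness of valuations}
  \cite[Theorems 10.2 and 10.5]{matsumura}.  Let $F\supset R$ be a
  field.  Every local subring of $F$ is dominated by a valuation ring
  of $F$.  If every valuation ring $W\supset R$ of $F$ contains a
  member of a given family of finite subsets of $F$, then the same is
  true for some finite subfamily.
\item[(C)] \emph{Tame ramification} \cite[II, \S9]{neukirch}.  Let $L$
  be a Henselian valued field with value group $\Gamma$ and residue
  field $\kappa$ of characteristic exponent $q$, and let $L^{\rm tr}$
  be its maximal tamely ramified extension.  Then
  $\Gal(L^{\rm sep}/L^{\rm tr})$ is a pro-$q$ group (trivial if
  $q=1$), and there is an exact sequence
  \[
    1\to I\to\Gal(L^{\rm tr}/L)\to\Gal(\kappa^{\rm sep}/\kappa)\to1 .
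  \]
  The pairing $(\sigma,x)\mapsto\overline{\sigma(x)/x}$ identifies $I$
  equivariantly with
  $\Hom\bigl((\Gamma\otimes\Q)/\Gamma,\m(\kappa^{\rm sep})\bigr)$.
\item[(D)] \emph{Weierstrass preparation} \cite[VII, \S3.8]{bourbaki},
  \cite[\S5.2.2]{bgr}.  Let $R$ be complete.  In $R[[y]]$, and also in
  the $t$-adic completion of $R[y]$, every element is a unit times an
  element of $R[y]$.
\item[(E)] \emph{Greenberg's theorem} \cite[Theorem 1]{greenberg}.  If
  $R$ is excellent and Henselian, a finite system of polynomial
  equations over $R$ that is solvable in $\widehat R$ is solvable in
  $R$.  Hence every finitely generated $K$-subalgebra of $\widehat K$
  has a $K$-homomorphism to $K$: choose generators in $\widehat R$ and
  clear denominators in the relations.
\end{enumerate}

\subsection{Idempotents}

Let $A$ be a central simple algebra of degree $d$ over a field $F$,
and let $1\leq r\leq d$.  Write $\chi_b\in F[T]$ for the reduced
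characteristic polynomial of $b\in A$.  An idempotent $e\in A$
\emph{has rank $r$} if $\chi_e=T^{d-r}(T-1)^r$.  Given a commutative
$F$-algebra $C$, an idempotent of $A\otimes_FC$ has rank $r$ if it has
rank $r$ after every base change from $C$ to a field.

\begin{lem}\label{L:idempotents}
  With this notation, the following hold.
  \begin{enumerate}
  \item $A$ has an idempotent of rank $r$ if and only if
    $\ind(A)\mid r$.
  \item If $C$ is Artinian, any two idempotents of rank $r$ in
    $A\otimes_FC$ are conjugate.
  \item If $b\in A$ and $\chi_b=fg$ in $C[T]$, with $f,g$ monic and
    comaximal and $\deg g=r$, then $A\otimes_FC$ has an idempotent of
    rank $r$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Write $A=\End_D(N)$ with $D$ a division algebra.  An idempotent is
  the projection onto $N_1$ in a decomposition $N=N_0\oplus N_1$, and
  its rank is $\deg(D)\dim_DN_1$.  This proves (1).  Applied to
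  $A\otimes_FC$, it also proves (2) when $C$ is a field.  An Artinian
  $C$ is a finite product of fields modulo a nilpotent ideal $J$.
  Since units lift modulo $J$, we may assume that the two idempotents
  $e,e'$ agree modulo $J$.  Then $u=ee'+(1-e)(1-e')$ is congruent to
  $1$, hence is a unit, and $eu=ue'$.

  For (3), choose $h\in C[T]$ with $h\equiv0\pmod f$ and
  $h\equiv1\pmod g$.  By the Cayley--Hamilton theorem $h(b)$ is
  idempotent.  Over an algebraically closed field receiving $C$, its
  eigenvalues are the values of $h$ at the roots of $fg$.  Counted
  with multiplicity, exactly $r$ of these are $1$.
\end{proof}

\section{Cohomology of Henselian fields}\label{S:local}

\begin{prop}\label{P:local}
  Let $L$ be a Henselian valued field whose value group $\Gamma$ has
  finite rational rank $s$, and let $n$ be invertible in its residue
  field $\kappa$.  If $\kappa$ satisfies $P_n(j)$, then $L$ satisfies
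  $P_n(j+s)$.
\end{prop}
\begin{proof}
  Use the notation of (C) and put $G=\Gal(L^{\rm tr}/L)$.  As $n$ is
  prime to $q$, we have $\Br(L)[n]=\H^2(G,\m_n)$.

  We recall why the sequence in (C) splits.  By Zorn's lemma, choose
  $L\subset L'\subset L^{\rm tr}$ maximal with residue field $\kappa$.
  The value group of $L'$ is $\ell$-divisible for every prime
  $\ell\neq q$, since otherwise we could adjoin an $\ell$th root of an
  element whose value is not divisible by $\ell$.  By (C), the group
  $G_0=\Gal(L^{\rm tr}/L')$ therefore meets $I$ trivially and maps
  isomorphically onto $\Gal(\kappa^{\rm sep}/\kappa)$.

  Since $(\Gamma\otimes\Q)/\Gamma$ is a quotient of $(\Q/\Z)^s$, the
  group $I$ is a closed subgroup of $\widehat\Z^s$.  Thus
  $I=I_1\times\cdots\times I_s$, with each $I_i$ torsion-free and
  procyclic (possibly trivial).  Each $I_i$ acts trivially on $\m_n$,
  and is normal in $G$ because $G$ acts on $I$ through the cyclotomic
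  character.  Put $G_i=I_i\rtimes G_{i-1}$, so that $G_s=G$.

  We claim that each $\alpha\in\H^2(G_i,\m_n)$ vanishes on an open
  subgroup of index dividing $n^{j+i}$.  For $i=s$ this proves the
  proposition.  For $i=0$ it is the hypothesis on $\kappa$, since a
  division algebra has a separable maximal subfield.  Let $i>0$.  As
  $I_i$ has cohomological dimension at most $1$, the Hochschild--Serre
  spectral sequence gives an exact sequence
  \[
    \H^2(G_{i-1},\m_n)\to\H^2(G_i,\m_n)\to
    \H^1\bigl(G_{i-1},\Hom(I_i,\m_n)\bigr),
  \]
  and a compatible one for the subgroup $nI_i\rtimes G_{i-1}$.  The
  restriction $\Hom(I_i,\m_n)\to\Hom(nI_i,\m_n)$ is zero.  Hence the
  restriction of $\alpha$ to this subgroup is inflated from a class
  $\beta\in\H^2(G_{i-1},\m_n)$.  By induction, $\beta$ vanishes on an
  open subgroup $N\subset G_{i-1}$ of index dividing $n^{j+i-1}$.
  Then $\alpha$ vanishes on $nI_i\rtimes N$, whose index in $G_i$
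  divides $n^{j+i}$.
\end{proof}

\section{Gluing on the projective line}\label{S:gluing}

In this section and the next, $R$ is complete.  Let $z$ be an
indeterminate and put $E=K(z)$.  The ring
\[
  R_0=\Bigl\{\sum_{i\in\Z}c_iz^i \;:\; c_i\in R,\ c_i\to0\text{ as }
  i\to-\infty\Bigr\}
\]
is a complete discrete valuation ring with uniformizer $t$ and residue
field $k(\!(z)\!)$.  Let $R_+$ and $R_-$ be the subrings of series
supported in degrees $i\geq0$ and $i\leq0$, respectively.  Thus
$R_+=R[[z]]$, and $R_-$ is the $t$-adic completion of $R[z^{-1}]$.
Both are Noetherian and $t$-adically complete, and $R_0=R_++R_-$.
Write $E_0$ and $E_\pm$ for the fraction fields, so that
$E\subset E_\pm\subset E_0$.

\begin{lem}\label{L:fields}
  The field $E_+$ is dense in $E_0$, and $E_+\cap E_-=E$.
\end{lem}
\begin{proof}
  A series in $E_0=R_0[1/t]$ is the limit of its truncations
  $\sum_{i\geq-N}c_iz^i$, which lie in $E_+$.  If $f\in E_+\cap E_-$,
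  then by (D) there are nonzero $h_\pm\in R[z^{\pm1}]$, polynomials in
  $z$ and in $z^{-1}$ respectively, with $h_\pm f\in R_\pm$.  The
  exponents occurring in $h_+h_-f$ are then bounded both below and
  above.  So $h_+h_-f$ is a Laurent polynomial, and $f\in E$.
\end{proof}

\begin{prop}\label{P:gluing}
  Let $A$ be a finite-dimensional $E$-algebra, and put
  $A_\bullet=A\otimes_EE_\bullet$ for $\bullet\in\{0,+,-\}$.  If
  $e_+\in A_+$ and $e_-\in A_-$ are conjugate in $A_0$, then they are
  conjugate in $A_0$ to an element of $A$.
\end{prop}
\begin{proof}
  Choose an $E$-basis of $A$, and let $\Lambda_\bullet$ be its
  $R_\bullet$-span.  Multiplying the basis by a power of $t$
  multiplies the structure constants by that power, so we may assume
  that $\Lambda_0\Lambda_0\subset t\Lambda_0$.  The geometric series
  shows that the open set $1+\Lambda_0$ consists of units of $A_0$.
  Note also that an element of $A_\pm$ which is a unit in $A_0$ is not
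  a zero divisor, and so is a unit in $A_\pm$.

  Write $e_-=ge_+g^{-1}$ with $g\in A_0^\times$.  Since $A_+$ is dense
  in $A_0$, there is $h\in A_+$ such that $gh=1+x$ with
  $x\in\Lambda_0$.  In particular $h$ is a unit.  Consider the
  $R$-linear map
  \[
    \Lambda_+\oplus\Lambda_-\to\Lambda_0,\qquad
    (y_+,y_-)\mapsto y_+-y_-(1+x).
  \]
  Modulo $t$ it is $y_+-y_-$, which is surjective because
  $R_0=R_++R_-$.  Source and target are $t$-adically complete, so the
  map itself is surjective.  A preimage $(y_+,y_-)$ of $x$ satisfies
  $1+y_+=(1+y_-)gh$.  The units $u_-=1+y_-\in A_-$ and
  $u_+=(1+y_+)h^{-1}\in A_+$ thus satisfy $u_+=u_-g$, and
  \[
    u_-e_-u_-^{-1}=u_+e_+u_+^{-1}\in A_+\cap A_-=A
  \]
  by Lemma \ref{L:fields}.
\end{proof}

\section{From valuations to the function field}\label{S:local-global}

Fix a function field in one variable $F/K$.  All of the geometry in
this paper is contained in the next lemma.

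\begin{lem}\label{L:model}
  Let $(\Sigma_i)$ be a family of finite subsets of $F$ such that
  every valuation ring $W\supset R$ of $F$ contains some $\Sigma_i$.
  Then there is $z\in F$, transcendental over $K$, such that each of
  $F\otimes_{K(z)}E_+$ and $F\otimes_{K(z)}E_-$ is a finite product of
  $F$-algebras $C$ with the following property: for some $i$, the map
  $R[\Sigma_i]\subset F\to C$ factors through a $t$-adically complete
  commutative $R$-algebra $B$.
\end{lem}
\begin{proof}
  \emph{A model.}  By (B) we may assume that the family is finite.
  Choose generators $c_1,\ldots,c_N$ of $F/K$ which include all
  elements of all the $\Sigma_i$.  Let $X$ be the reduced closure of
  the image of
  \[
    (c_1,\ldots,c_N):\spec F\to(\P^1_R)^N .
  \]
  It is integral, flat and projective over $R$, with function field
  $F$, so its closed fiber $Y$ has pure dimension $1$.  Let
  $U_i\subset X$ be the open set on which all elements of $\Sigma_i$
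  are regular.

  The $U_i$ cover $X$.  Indeed, given $x\in X$, choose a valuation
  ring $W$ of $F$ dominating $\cO_{X,x}$ and an index $i$ with
  $\Sigma_i\subset W$.  Each $c\in\Sigma_i$ defines a morphism
  $X\to\P^1_R$, so either $c\in\cO_{X,x}$ or
  $c^{-1}\in\mathfrak m_x\subset\mathfrak m_W$.  The second case is
  impossible because $c\in W$.  Hence $x\in U_i$.

  \emph{A coordinate.}  For each irreducible component of $Y$, choose
  a $U_i$ containing its generic point, and mark the finitely many
  points of that component outside $U_i$.  Mark also the points where
  two components meet.  The set $S$ of marked points is finite, and
  every connected subset of $Y\setminus S$ lies in a single $U_i$.

  Embed $X$ in a projective space over $R$.  By graded prime
  avoidance, there is a form $h_0$ of positive degree which vanishes
  on $S$ but at no generic point of $Y$.  There is then a form $h_1$
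  of positive degree which vanishes at none of the finitely many zeros
  of $h_0$ on $Y$.  Passing to powers, we make the degrees equal.  The
  common zero locus of $h_0$ and $h_1$ in $X$ is proper over $R$ and
  misses $Y$, so it is empty.  Thus $z=h_0/h_1$ defines a morphism
  $X\to\P^1_R$ sending $S$ to $0$.  It is proper and affine, hence
  finite.  In particular $z$ is transcendental over $K$, and the
  generic fiber of this morphism is $\spec F\to\spec K(z)$.

  \emph{The two pieces.}  The scheme $X\times_{\P^1_R}\spec R_\pm$ is
  finite over $R_\pm$.  It therefore has finitely many connected
  components $\spec B$, and each $B$ is $t$-adically complete.
  Passing to generic fibers shows that $F\otimes_{K(z)}E_\pm$ is the
  product of the algebras $C=B\otimes_{R_\pm}E_\pm$.  It suffices to
  show that each $\spec B$ maps into some $U_i$, for then
  \[
    R[\Sigma_i]\subset\cO_X(U_i)\to B\to C
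  \]
  is the required factorization.  As $U_i$ is open, we need only check
  that the closed points of $\spec B$ map into one $U_i$.

  Over the complete local ring $R_+$, the connected finite algebra $B$
  is local, and there is only one point to check.  Over $R_-$,
  completeness of $B$ implies that $\spec B/tB$ contains every closed
  point, and that it is connected (idempotents lift).  Since
  $\spec R_-$ lies over the chart $z\neq0$, the image of $\spec B/tB$
  is a connected subset of $Y\setminus S$.  It thus lies in a single
  $U_i$.
\end{proof}

\begin{thm}\label{T:local-global}
  Let $R$ be complete, let $\alpha\in\Br(F)$, and let $r$ be a
  positive integer.  If $\ind(\alpha_{F_V})\mid r$ for the completion
  $F_V$ at every rank one valuation ring $V\supset R$ of $F$, then
  $\ind(\alpha)\mid r$.
\end{thm}
\begin{proof}
  Represent $\alpha$ by an algebra $A$ of degree $d>r$.  For $b\in A$,
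  let $\Sigma_b\subset F$ be the set of coefficients of
  \[
    t^{-1}\bigl(\chi_b(T)-T^{d-r}(T-1)^r\bigr).
  \]
  We claim that every valuation ring $W\supset R$ of $F$ contains some
  $\Sigma_b$.  We may assume $W\neq F$.  By (A), $W$ has finite rank,
  so it lies in a rank one valuation ring $V$ of $F$, and then
  $\mathfrak m_V\subset W$.  By hypothesis and Lemma
  \ref{L:idempotents}(1), $A\otimes_FF_V$ has an idempotent of rank
  $r$.  Now $A$ is dense in $A\otimes_FF_V$, and $\chi_b$ depends
  continuously on $b$.  Any $b\in A$ close enough to this idempotent
  therefore has $\Sigma_b\subset\mathfrak m_V\subset W$.

  Apply Lemma \ref{L:model} to the family $(\Sigma_b)$, and put
  $E=K(z)$ and $F_\bullet=F\otimes_EE_\bullet$.  Each factor $C$ of
  $F_\pm$ comes with maps $R[\Sigma_b]\to B\to C$ for some $b$.  In
  $B[T]$ we have $\chi_b\equiv T^{d-r}(T-1)^r\pmod t$.  As $B$ is
  $t$-adically complete, Hensel's lemma factors $\chi_b$ into
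  comaximal monic polynomials of degrees $d-r$ and $r$ over $B$, and
  hence over $C$.  Lemma \ref{L:idempotents}(3), applied to each $C$,
  gives idempotents of rank $r$
  \[
    e_\pm\in A\otimes_FF_\pm=A\otimes_EE_\pm .
  \]

  The ring $F_0$ is Artinian, so by Lemma \ref{L:idempotents}(2) the
  elements $e_+$ and $e_-$ are conjugate in
  $A\otimes_FF_0=A\otimes_EE_0$.  By Proposition \ref{P:gluing} they
  are conjugate to an element of $A$, which must be an idempotent of
  rank $r$.  Lemma \ref{L:idempotents}(1) gives $\ind(\alpha)\mid r$.
\end{proof}

\section{Curves over Henselian fields}\label{S:curves}

\begin{thm}\label{T:main}
  Let $R$ be excellent and Henselian.  If the $M'$-Brauer dimension of
  $k$ is at most $a$, then the $(Mp)'$-Brauer dimension of $K$ is at
  most $a+1$.
\end{thm}
\begin{proof}
  Fix $n$ prime to $Mp$.  We must show that finite extensions of $K$
  satisfy $P_n(a)$, and that function fields in one variable over $K$
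  satisfy $P_n(a+1)$.

  Every extension $\kappa/k$ of transcendence degree $\tau\leq1$,
  finitely generated or not, satisfies $P_n(a-1+\tau)$.  Indeed, each
  class in $\Br(\kappa)[n]$ comes from an $n$-torsion class over a
  finitely generated subextension, where the hypothesis applies.  A
  finite extension of $K$ is Henselian and discretely valued, with
  residue field finite over $k$.  It therefore satisfies $P_n(a)$ by
  Proposition \ref{P:local}.

  Let $F/K$ be a function field in one variable, and suppose first
  that $R$ is complete.  By Theorem \ref{T:local-global}, it is enough
  to show that $F_V$ satisfies $P_n(a+1)$ for each rank one valuation
  ring $V\supset R$ of $F$.  The field $F_V$ is Henselian, with the
  same residue field $\kappa$ and value group as $V$.  Let $s\geq1$ be
  the rational rank.  There are two cases.
  \begin{enumerate}
  \item If $V\supset K$, then $s=1$ and $\kappa$ is finite over $K$.
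    We have just seen that $\kappa$ satisfies $P_n(a)$, so $F_V$
    satisfies $P_n(a+1)$ by Proposition \ref{P:local}.
  \item If $V\cap K=R$, put $\tau=\trdeg(\kappa/k)$.  By (A) we have
    $s+\tau\leq2$, and in particular $\tau\leq1$.  Proposition
    \ref{P:local} shows that $F_V$ satisfies $P_n(a-1+\tau+s)$, and
    hence $P_n(a+1)$.
  \end{enumerate}

  Now let $R$ be excellent and Henselian, and let $D$ be a central
  division algebra over $F$ of period dividing $n$.  We claim that
  $D\otimes_K\widehat K$ has no zero divisors.  Suppose that $uv=0$
  with $u,v\neq0$.  Expand $u$ and $v$ in a $K$-basis of $D$, and let
  $C\subset\widehat K$ be the $K$-algebra generated by their finitely
  many nonzero coordinates and the inverses of these.  By (E) there is
  a $K$-homomorphism $C\to K$.  It carries $u,v\in D\otimes_KC$ to
  nonzero elements of $D$ with product zero, a contradiction.

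  Choose $x\in F$ transcendental over $K$.  The algebra
  $\widehat D=D\otimes_{K(x)}\widehat K(x)$ is a central localization
  of $D\otimes_K\widehat K$ and is finite-dimensional over
  $\widehat K(x)$, so it is a division algebra.  Its center
  $\widehat F=F\otimes_{K(x)}\widehat K(x)$ is thus a function field
  in one variable over $\widehat K$, and
  $\widehat D=D\otimes_F\widehat F$ has period dividing $n$.  The
  complete case gives $\deg D=\ind(\widehat D)\mid n^{a+1}$.
\end{proof}

\end{document}
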